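\documentclass[oneside,11pt]{article}
\usepackage[top=1.25in, bottom=1.25in, left=0.9in, right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\cP{\mathcal P}
\def\cJ{\mathcal J}
\def\E{\mathbb E}
\def\R{\mathbb R}

\begin{document}

\title{Finite State Mean Field Games with Major and Minor Players:\\
A Short Proof of Existence and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main result of Carmona and Wang on finite state mean field games with major and minor players. Under their hypotheses, the game has a Nash equilibrium in Lipschitz feedback form, and this equilibrium is a $C/\sqrt N$-Nash equilibrium of the game with $N$ minor players. The best responses, the fixed point and the propagation of chaos all come from one verification estimate. The tools are Picard iteration, Gronwall's inequality and the compensation of jumps. The argument needs no boundary condition on the jump rates. It also shows that the Lipschitz equilibrium is unique, and it allows deviations which are not Lipschitz.
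\end{abstract}

\section{Introduction}

In a mean field game with major and minor players, a crowd of small players faces one player who remains influential however large the crowd becomes. The distribution of the crowd then stays random in the limit, since it reacts to the state of the major player. Carmona and Wang \cite{CW} studied these games in continuous time and with finite state spaces. Their main result has two parts: a closed loop Nash equilibrium exists \cite[Theorem 6]{CW}, and it is an approximate equilibrium of the finite player games \cite[Theorem 10]{CW}. The second part rests on the convergence of the expected costs at the rate $N^{-1/2}$ \cite[Theorem 9]{CW}. We prove these three statements again, as Theorems \ref{th:exist}, \ref{th:nash} and \ref{th:chaos} respectively, without using any result of \cite{CW}.

The original proof is analytic. It identifies the value functions as viscosity solutions by dynamic programming, and proves a comparison principle by doubling the variables. Gradient estimates for the finite games and half-relaxed limits then give the regularity and the stability of these solutions. Existence comes from Schauder's theorem, and the rate from a mollification argument.

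Games with a major player go back to \cite{Huang}; see \cite{CarmonaZhu} for a probabilistic treatment of diffusion models, \cite{LasryLions} for an analytic one, and \cite{Cui} for finite state models in discrete time. For finite state games without a major player, see \cite{GMS}, as well as \cite{CecchinFischer}, where approximate equilibria are obtained by coupling equations driven by Poisson random measures. Another way to compare finite games with their limit is to evaluate a solution of the master equation at the empirical distribution. This is done in \cite{CecchinPelino} for finite state spaces and in \cite{CCP} for diffusions with a major player, and it requires a classical solution. We know of no other proof of the theorems of \cite{CW} under their own hypotheses.

Our proof evaluates the limiting value function elsewhere. Let $Y$ record the state of the major player, and that of a tagged minor player if there is one. We solve the mean field differential equation along the path which $Y$ actually follows, for instance in the finite game, and we evaluate the value function at the solution $\nu$. Between two jumps of $Y$, the path $\nu$ is a characteristic of the Hamilton-Jacobi-Bellman (HJB) equation. Hence the chain rule is exact, even for a value function which is only continuous in the measure. The error made in replacing the true distribution by $\nu$ falls on the rates and the costs, which are Lipschitz by assumption. This gives Lemma \ref{le:key}. Applied to the limiting dynamics, the lemma is a verification theorem. Applied to the dynamics produced by other feedback functions, it makes the iteration of best responses converge. Applied to the finite game, it gives the rate $N^{-1/2}$. None of the analytic steps listed above is needed.

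Several ingredients are borrowed. Gast, Gaujal and Le Boudec \cite{GGL} drive a mean field differential equation by the random actions of a finite system with one central controller. Our process $\nu$ adapts their device, with the path of $Y$ in place of the actions. Solving along characteristics, and contracting in the uniform norm on a set of Lipschitz functions, is the method of Bertucci, Lasry and Lions \cite{BLL} for master equations; see \cite{Meynard} for Lipschitz solutions in the presence of a major player. The martingale estimate of Lemma \ref{le:defect} goes back to Kurtz \cite{Kurtz}. Verification arguments and spike variations are classical in control theory. Our contribution is to reduce the whole proof to Lemma \ref{le:key}.

\vskip 4pt
Sections \ref{se:finite} and \ref{se:mfg} recall the finite game and its mean field limit. Section \ref{se:opt} treats the optimization problems of both types of players at once, and contains the main estimate. Equilibria are constructed in Section \ref{se:Nash}, and Section \ref{se:chaos} returns to the finite games. An appendix, which the three theorems do not use, recovers the Lipschitz continuity of the value functions and checks the existence hypothesis for short horizons.

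\section{The Game with Finitely Many Players}
\label{se:finite}

The major player has states $i^0\in I^0=\{1,\dots,M^0\}$ and actions $\alpha^0\in A_0$. Each of the $N$ minor players has states $i\in I=\{1,\dots,M\}$ and actions $\alpha\in A$. The sets $A_0$ and $A$ are convex subsets of normed spaces, and need not be closed or bounded. We denote by $e_1,\dots,e_M$ the canonical basis of $\R^M$, by $\cP$ its convex hull, and by $|\cdot|$ any fixed norm on $\R^M$. The states at time $s\in[0,T]$ are $X^0_s,X^1_s,\dots,X^N_s$, and
\[
\mu^N_s=\frac1N\sum_{n=1}^N e_{X^n_s}\in\cP .
\]
When $\mu^N_s=x$, the major player jumps from $i^0$ to $j^0$ at rate $q^0(s,i^0,j^0,\alpha^0,x)$, and a minor player jumps from $i$ to $j$ at rate $q(s,i,j,\alpha,i^0,x)$. No two players jump together. The running costs are $f^0(s,i^0,\alpha^0,x)$ and $f(s,i,\alpha,i^0,x)$, and the terminal costs are $g^0(i^0,x)$ and $g(i,i^0,x)$. Lipschitz constants always refer to the sum of the distances in the non-discrete variables.

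\begin{hypothesis}\label{hy:standing}
The matrices $[q^0]_{i^0,j^0}$ and $[q]_{i,j}$ have nonnegative off-diagonal entries and zero row sums. The functions $q^0,q,f^0,f,g^0,g$ are $L$-Lipschitz, and $q$ is bounded. As the notation shows, $q$ and $f$ do not involve $\alpha^0$.
\end{hypothesis}

This collects Hypotheses 1--4 and 6 of \cite{CW}, which are in force in all three of the theorems quoted above. We assume it throughout. We do not need the condition ruling out extinction \cite[Hypothesis 5]{CW}.

A \emph{feedback function} is a bounded Borel map $\phi^0(s,i^0,x)\in A_0$ for the major player, or $\phi(s,i,i^0,x)\in A$ for a minor player. Suppose that the major player uses $\phi^0$, that player $1$ uses $\bar\phi$, and that the others use $\phi$. Writing $\alpha^n_s$ for the resulting actions, the cost of player $1$ is
\[
J^{N}_{\phi^0,\phi,\bar\phi}(t,i,i^0,x)=\E\Big[\int_t^T f(s,X^1_s,\alpha^1_s,X^0_s,\mu^N_s)\,ds+g(X^1_T,X^0_T,\mu^N_T)\Big],
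\]
and, when $\bar\phi=\phi$, the cost of the major player is
\[
J^{0,N}_{\phi^0,\phi}(t,i^0,x)=\E\Big[\int_t^T f^0(s,X^0_s,\alpha^0_s,\mu^N_s)\,ds+g^0(X^0_T,\mu^N_T)\Big].
\]
Here the game starts at time $t$ from a configuration with $(X^1_t,X^0_t,\mu^N_t)=(i,i^0,x)$.

\section{The Mean Field Game}
\label{se:mfg}

For a Lipschitz feedback function $\phi$, we set
\begin{equation}\label{eq:b}
b_\phi(s,i^0,x)=\sum_{i,j\in I}x_i\,q\big(s,i,j,\phi(s,i,i^0,x),i^0,x\big)\,e_j .
\end{equation}
This vector field is Lipschitz, and its flow preserves $\cP$. To see the latter, extend the matrix $q(\cdots)$ in \eqref{eq:b} to all $x\in\R^M$ by projecting $x$ onto $\cP$. The extended field is locally Lipschitz with linear growth. Each of its integral curves solves a forward Kolmogorov equation, and so remains in $\cP$ if it starts there.

In the mean field game, $\mu^N$ is replaced, in the rates, the feedback functions and the costs, by the solution of
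\[
\dot\mu_s=b_\phi(s,X^0_s,\mu_s),\qquad \mu_t=x .
\]
Thus $(X^0,\mu)$ and $(X^1,X^0,\mu)$ follow a differential equation between jumps which occur at bounded rates. They are piecewise deterministic Markov processes, constructed jump by jump \cite{Davis}. Their generators, namely $\partial_t+b_\phi\cdot\nabla_x$ plus the jump terms, are the ones which define the limiting game in \cite[Section 4]{CW}. We denote the limiting costs by $J^0_{\phi^0,\phi}$ and $J_{\phi^0,\phi,\bar\phi}$, and the value functions by
\[
V^0_\phi=\inf_{\phi^0}J^0_{\phi^0,\phi},\qquad V_{\phi^0,\phi}=\inf_{\bar\phi}J_{\phi^0,\phi,\bar\phi}.
\]

\begin{definition}
A \emph{Lipschitz Nash equilibrium} is a pair of Lipschitz feedback functions $(\hat\phi^0,\hat\phi)$ which is a best response to itself, that is, $J^0_{\hat\phi^0,\hat\phi}=V^0_{\hat\phi}$ and $J_{\hat\phi^0,\hat\phi,\hat\phi}=V_{\hat\phi^0,\hat\phi}$.
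\end{definition}

\section{The Optimization Problem of a Single Player}
\label{se:opt}

Once Lipschitz feedback functions are fixed for the opponents, both players face a problem of the same form. A state $y$ in a finite set $S$ jumps to $z\ne y$ at rate $r(s,y,z,a,x)$, where $a\in U$ is the action. The measure $x$ moves with velocity $b(s,y,x)$. The running cost is $c(s,y,a,x)$ and the terminal cost is $h(y,x)$.
\begin{itemize}
\item For the major player, $S=I^0$, $U=A_0$ and $(b,r,c,h)=(b_\phi,q^0,f^0,g^0)$.
\item For the minor player, $S=I\times I^0$, $U=A$ and $(b,c,h)=(b_\phi,f,g)$. The state $(i,i^0)$ jumps to $(j,i^0)$ at rate $q(s,i,j,a,i^0,x)$, and to $(i,j^0)$ at rate $q^0(s,i^0,j^0,\phi^0(s,i^0,x),x)$.
\end{itemize}
The functions $b,r,c$ have a common Lipschitz constant $K$, which depends on the opponents' feedback functions only through their Lipschitz constants. The function $h$ is $L$-Lipschitz. We write $J_\psi$ for the cost of a feedback function $\psi(s,y,x)$ and $V=\inf_\psi J_\psi$, and we introduce the Hamiltonian
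\[
H(t,y,x,v,a)=c(t,y,a,x)+\sum_{z\neq y}r(t,y,z,a,x)(v_z-v_y),\qquad v\in\R^S .
\]
The space $\R^S$ carries the maximum norm. We write $\|\cdot\|$ for the supremum norm of a function, and $\|\cdot\|_t$ for the supremum at fixed time $t$.

\subsection{The HJB Equation along Characteristics}

We use Picard iteration in the following form. Let $\Lambda$ map a nonempty, uniformly closed set of bounded continuous functions into itself, and suppose that
\begin{equation}\label{eq:picard}
\|\Lambda u-\Lambda\tilde u\|_t\le C\int_t^T\|u-\tilde u\|_s\,ds,\qquad 0\le t\le T .
\end{equation}
Then $\Lambda^n$ has Lipschitz constant $(CT)^n/n!$, so $\Lambda$ has a fixed point.

A \emph{characteristic} in state $y$ is a solution of $\dot\xi_s=b(s,y,\xi_s)$. A continuous function $u$ on $[0,T]\times S\times\cP$ is a \emph{test function} if $u(T,\cdot,\cdot)=h$ and if there is a continuous function $Du$ such that $\frac{d}{ds}u(s,y,\xi_s)=Du(s,y,\xi_s)$ along every characteristic. No derivative in $x$ is required. For a test function $u$ we set
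\[
G^u(t,y,x,a)=Du(t,y,x)+H\big(t,y,x,u(t,\cdot,x),a\big).
\]
The HJB equation then reads $\min_aG^u=0$.

\begin{lemma}\label{le:hjb}
Suppose that $H(t,y,x,v,\cdot)$ has a minimizer $\hat a(t,y,x,v)$ which is Lipschitz in $(t,x,v)$. Put $\kappa=\|\min_a c\|$ and $B(t)=\|h\|+\kappa(T-t)$. Then there is a test function $u$ with $\min_aG^u=0$ and $\|u\|_t\le B(t)$.
\end{lemma}

\begin{proof}
The function $\min_aH=H(\cdot,\hat a(\cdot))$ is Lipschitz on bounded sets, and taking $v=0$ shows that $\kappa<\infty$. Let $\pi_t$ truncate each coordinate of $v$ to $[-B(t),B(t)]$. Then $F(t,y,x,v)=\min_aH(t,y,x,\pi_tv,a)$ is continuous, and uniformly Lipschitz in $v$. If $\xi$ is the characteristic in state $y$ with $\xi_t=x$, the formula
\[
\Lambda u(t,y,x)=h(y,\xi_T)+\int_t^TF\big(s,y,\xi_s,u(s,\cdot,\xi_s)\big)\,ds
\]
defines a map on continuous functions which satisfies \eqref{eq:picard}. By the flow property, its fixed point $u$ is a test function with $Du(t,y,x)=-F(t,y,x,u(t,\cdot,x))$.

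It remains to see that the truncation is inactive. If $v_y>B(s)$, then no coordinate of $\pi_sv$ exceeds the one of index $y$, so $F(s,y,x,v)\le\kappa$. Hence $u(s,y,\xi_s)-B(s)$ has a nonnegative derivative wherever it is positive. It is nonpositive at time $T$, so it is never positive. Likewise $F\ge-\kappa$ when $v_y<-B(s)$, and this gives $u\ge-B$.
\end{proof}

\subsection{Verification for Perturbed Dynamics}

\begin{definition}
A \emph{system} started from $(t,y)$ consists of c\`adl\`ag adapted processes $Y$ in $S$ and $m$ in $\cP$, with $Y_t=y$, and of a progressively measurable action process $(a_s)$ in $U$, on some filtered probability space. We require that $Y$ have jump intensities $\lambda_s(z)\ge0$, meaning that
\begin{equation}\label{eq:comp}
\E\sum_{t<s\le T,\ Y_s\ne Y_{s-}}Z_s(Y_s)=\E\int_t^T\sum_{z\ne Y_s}Z_s(z)\lambda_s(z)\,ds
\end{equation}
for all bounded predictable processes $Z(z)$, and that $\|a_s\|$ and $\lambda_s(z)$ be integrable for $ds\,d\mathbb P$. The \emph{cost} of the system is
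\[
\cJ=\E\Big[\int_t^Tc(s,Y_s,a_s,m_s)\,ds+h(Y_T,m_T)\Big].
\]
Its \emph{defect} at $x\in\cP$ is $\delta=\delta_1+\delta_2$, where
\[
\delta_1=\sup_{t\le s\le T}\E\Big|m_s-x-\int_t^sb(\tau,Y_\tau,m_\tau)\,d\tau\Big|,\qquad
\delta_2=\E\int_t^T\sum_{z\ne Y_s}\big|\lambda_s(z)-r(s,Y_s,z,a_s,m_s)\big|\,ds .
\]
\end{definition}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{le:key}
Consider a system started from $(t,y)$ with defect $\delta$ at $x$, and let $\nu$ be the pathwise solution of
\[
\dot\nu_s=b(s,Y_s,\nu_s),\qquad \nu_t=x .
\]
Then every test function $u$ satisfies
\begin{equation}\label{eq:key}
\Big|\cJ-u(t,y,x)-\E\int_t^TG^u(s,Y_s,\nu_s,a_s)\,ds\Big|\le C\delta,
\end{equation}
where $C$ depends only on $T$, $K$, $L$, $|S|$ and an upper bound for $\|u\|$.
\end{lemma}

\begin{proof}
We have $\E|m_s-\nu_s|\le\delta_1+K\int_t^s\E|m_\tau-\nu_\tau|\,d\tau$, so Gronwall's inequality gives
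\begin{equation}\label{eq:gronwall}
\E|m_s-\nu_s|\le e^{KT}\delta_1,\qquad t\le s\le T .
\end{equation}
Between the jumps of $Y$, the path $\nu$ is a characteristic, so $u(s,Y_s,\nu_s)$ has derivative $Du(s,Y_s,\nu_s)$. At a jump to $z$, it changes by $Z_s(z)=u(s,z,\nu_s)-u(s,Y_{s-},\nu_s)$. This process is bounded by $2\|u\|$, and it is predictable because $\nu$ is continuous and adapted. By \eqref{eq:comp},
\[
\E\,h(Y_T,\nu_T)-u(t,y,x)=\E\int_t^T\Big[Du(s,Y_s,\nu_s)+\sum_{z\ne Y_s}\lambda_s(z)Z_s(z)\Big]ds .
\]
The quantity inside the absolute value in \eqref{eq:key} is therefore equal to
\begin{align*}
&\E\big[h(Y_T,m_T)-h(Y_T,\nu_T)\big]+\E\int_t^T\big[c(s,Y_s,a_s,m_s)-c(s,Y_s,a_s,\nu_s)\big]ds\\
&\qquad+\E\int_t^T\sum_{z\ne Y_s}\big[\lambda_s(z)-r(s,Y_s,z,a_s,\nu_s)\big]Z_s(z)\,ds .
\end{align*}
By \eqref{eq:gronwall} and the Lipschitz continuity of $h$, $c$ and $r$, its absolute value is at most
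\begin{equation}\label{eq:explicit}
\big(L+TK+2TK|S|\,\|u\|\big)e^{KT}\delta_1+2\|u\|\,\delta_2 .
\end{equation}
This proves \eqref{eq:key}.
\end{proof}

The limiting dynamics under a feedback function $\psi$ form a system with $\delta=0$ and $m=\nu=\mu$. In this case the lemma says that, for every test function $u$,
\begin{equation}\label{eq:exact}
J_\psi(t,y,x)=u(t,y,x)+\E\int_t^TG^u\big(s,Y_s,\mu_s,\psi(s,Y_s,\mu_s)\big)\,ds .
\end{equation}

\begin{proposition}\label{pr:main}
(i) If $\psi$ is Lipschitz, then $J_\psi$ is a test function and $G^{J_\psi}(t,y,x,\psi(t,y,x))=0$. Every system with $a_s=\psi(s,Y_s,m_s)$ satisfies
\begin{equation}\label{eq:two}
|\cJ-J_\psi(t,y,x)|\le C_\psi\,\delta,
\end{equation}
where $C_\psi$ depends only on $T$, $K$, $L$, $|S|$, $\|J_\psi\|$ and the Lipschitz constant of $\psi$.

(ii) Under the assumption of Lemma \ref{le:hjb}, the function $u$ found there is $V$, and the feedback function $\hat a(t,y,x,V(t,\cdot,x))$ is optimal.

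(iii) If $J_\psi=V$ for some Lipschitz $\psi$, then $G^V\ge0$.

\noindent In cases (ii) and (iii), every system satisfies
\begin{equation}\label{eq:lower}
\cJ\ge V(t,y,x)-C\delta,
\end{equation}
where $C$ is the constant of Lemma \ref{le:key} for $u=V$.
\end{proposition}

\begin{proof}
(i) Substitute $\psi(s,y,x)$ for $a$ in $r$ and $c$. The new data are Lipschitz and do not depend on the action, so Lemma \ref{le:hjb} applies to them with any constant $\hat a$. It provides a test function $u$ whose $G^u$, computed with the new data, vanishes identically. Then \eqref{eq:exact} gives $u=J_\psi$, and \eqref{eq:key} for the new data is \eqref{eq:two}.

(ii) The integrand in \eqref{eq:exact} is nonnegative for every $\psi$, and it vanishes for the continuous feedback function $\hat a(t,y,x,u(t,\cdot,x))$.

(iii) By (i), $V$ is a test function. Fix $(t,y,x)$ with $t<T$, and $a\in U$. Let $\theta(s)$ equal $1$ for $s\le t+\epsilon$, equal $0$ for $s\ge t+\epsilon+\epsilon^2$, and be affine in between. Apply \eqref{eq:exact} with $u=V$ to the feedback function $\psi_\epsilon=\theta a+(1-\theta)\psi$. The integrand is bounded uniformly in $\epsilon$, and by (i) it vanishes after time $t+\epsilon+\epsilon^2$. With probability $1-O(\epsilon)$, the process $Y$ does not jump before time $t+\epsilon$. Hence
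\[
0\le J_{\psi_\epsilon}(t,y,x)-V(t,y,x)=\epsilon\,G^V(t,y,x,a)+o(\epsilon).
\]
So $G^V\ge0$ for $t<T$, and for $t=T$ by continuity.

Finally, in cases (ii) and (iii) we have $G^V\ge0$, and \eqref{eq:lower} follows from \eqref{eq:key}.
\end{proof}

\section{Existence and Uniqueness of Nash Equilibria}
\label{se:Nash}

The first assumption below combines Hypotheses 7 and 8 of \cite{CW}. The word ``maximizer'' printed there stands for ``minimizer'', as \cite[Proposition 3]{CW} makes clear. The second assumption is Hypothesis 9 of \cite{CW}.

\begin{hypothesis}\label{hy:min}
For all $(t,i,i^0,x)$, $v^0\in\R^{I^0}$ and $v\in\R^{I\times I^0}$, the functions
\begin{align*}
\alpha^0&\mapsto f^0(t,i^0,\alpha^0,x)+\sum_{j^0\ne i^0}q^0(t,i^0,j^0,\alpha^0,x)(v^0_{j^0}-v^0_{i^0}),\\
\alpha&\mapsto f(t,i,\alpha,i^0,x)+\sum_{j\ne i}q(t,i,j,\alpha,i^0,x)(v_{j,i^0}-v_{i,i^0})
\end{align*}
have unique minimizers $\hat\alpha^0(t,i^0,x,v^0)$ and $\hat\alpha(t,i,i^0,x,v)$. These are Lipschitz, with constants $L_{\alpha^0}$ and $L_\alpha$.
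\end{hypothesis}

\begin{hypothesis}\label{hy:ball}
There are constants $L_{\phi^0}$ and $L_\phi$ with the following property. Whenever $\phi^0$ is $L_{\phi^0}$-Lipschitz and $\phi$ is $L_\phi$-Lipschitz, the functions $V^0_\phi$ and $V_{\phi^0,\phi}$ are Lipschitz with the respective constants $\ell^0=L_{\phi^0}/L_{\alpha^0}-1$ and $\ell=L_\phi/L_\alpha-1$.
\end{hypothesis}

\begin{theorem}\label{th:exist}
Under Hypotheses \ref{hy:standing}--\ref{hy:ball}, the mean field game has exactly one Lipschitz Nash equilibrium.
\end{theorem}

\begin{proof}
(i) \emph{Stability of the values.} In the Hamiltonian of the minor player, the terms coming from the jumps of the major player do not involve the action. So Lemma \ref{le:hjb} and Proposition \ref{pr:main}(ii) apply to both players, with $\hat a=\hat\alpha^0$ and $\hat a=\hat\alpha$. The costs $c$ and $h$ do not depend on the opponents' feedback functions, and therefore neither does the bound $\|V\|\le B(0)$.

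Let $p=(\phi^0,\phi)$ and $\tilde p$ be two pairs of Lipschitz feedback functions, and let $V$ and $\tilde V$ be the corresponding value functions of one of the two players. Run this player's optimal dynamics against $\tilde p$ from $(t,y,x)$, and regard them as a system for the problem against $p$. The cost of this system is $\tilde V(t,y,x)$. Since $q$ and $q^0$ are Lipschitz in the actions, its defect at $x$ is at most $C\int_t^T\|p-\tilde p\|_s\,ds$. We apply \eqref{eq:lower}, and then exchange $p$ and $\tilde p$. With the notation $W(p)=(V^0_\phi,V_{\phi^0,\phi})$, we obtain
\begin{equation}\label{eq:stab}
\|W(p)-W(\tilde p)\|_t\le C\int_t^T\|p-\tilde p\|_s\,ds,
\end{equation}
where $C$ depends on $p$ and $\tilde p$ only through their Lipschitz constants.

\vskip 4pt\noindent
(ii) \emph{Existence.} Let $\mathbb K$ be the set of pairs $w=(v^0,v)$ in which $v^0(t,i^0,x)$ is $\ell^0$-Lipschitz and $v(t,i,i^0,x)$ is $\ell$-Lipschitz. This set is nonempty and uniformly closed. Let $\Phi(w)$ be the pair of feedback functions
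\[
\hat\alpha^0\big(t,i^0,x,v^0(t,\cdot,x)\big),\qquad \hat\alpha\big(t,i,i^0,x,v(t,\cdot,\cdot,x)\big).
\]
For $w\in\mathbb K$, they are Lipschitz with constants $L_{\alpha^0}(1+\ell^0)=L_{\phi^0}$ and $L_\alpha(1+\ell)=L_\phi$. By Hypothesis \ref{hy:ball}, $W\circ\Phi$ maps $\mathbb K$ into itself. Moreover $\|\Phi(w)-\Phi(\tilde w)\|_t\le C\|w-\tilde w\|_t$, so \eqref{eq:stab} shows that $W\circ\Phi$ satisfies \eqref{eq:picard}. Let $w$ be its fixed point, and put $\hat p=\Phi(w)$. Then $\hat p=\Phi(W(\hat p))$, and by Proposition \ref{pr:main}(ii) this pair is a best response to itself.

\vskip 4pt\noindent
(iii) \emph{Uniqueness.} By parts (i) and (iii) of Proposition \ref{pr:main}, the feedback functions of any Lipschitz equilibrium $p$ minimize $H(t,y,x,V(t,\cdot,x),\cdot)$. Hence $p=\Phi(W(p))$. For two such equilibria, \eqref{eq:stab} gives $\|p-\tilde p\|_t\le C\int_t^T\|p-\tilde p\|_s\,ds$, so $p=\tilde p$.
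\end{proof}

\section{Propagation of Chaos and Approximate Equilibria}
\label{se:chaos}

Only Hypothesis \ref{hy:standing} is assumed in this section. We regard the finite game as a system with $m=\mu^N$. We take $(Y,a)=(X^0,\alpha^0)$ for the major player, and $(Y,a)=((X^1,X^0),\alpha^1)$ for minor player $1$.

\begin{lemma}\label{le:defect}
Let the player under consideration use any feedback function, while its opponents use the Lipschitz feedback functions which define its problem. Then the defect of the finite game at $x=\mu^N_t$ is at most $C/\sqrt N$, where $C$ depends only on $T$, $M$, $\|q\|$ and the norm chosen on $\R^M$.
\end{lemma}

\begin{proof}
The intensities of $Y$ are $r(s,Y_s,z,a_s,\mu^N_s)$ by the definition of the game, so $\delta_2=0$. Compensating the jumps of the minor players, and using that the rows of $q$ sum to zero, we write
\[
\mu^N_s=x+\int_t^s\frac1N\sum_{n=1}^N\sum_{j\in I}q(\tau,X^n_\tau,j,\alpha^n_\tau,X^0_\tau,\mu^N_\tau)\,e_j\,d\tau+R_s,
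\]
where $R$ is a martingale. If all the minor players use $\phi$, the integrand is $b_\phi(\tau,X^0_\tau,\mu^N_\tau)$. If player $1$ deviates, only the term $n=1$ differs, and since $q$ is bounded the error is at most $C/N$. Each coordinate of $R$ is a compensated sum of jumps of size $\pm1/N$, which occur at a total rate of at most $N\|q\|$. Its second moment is therefore at most $T\|q\|/N$. Hence $\delta_1\le C/\sqrt N$.
\end{proof}

\begin{theorem}\label{th:chaos}
Let $\phi^0,\phi,\bar\phi$ be Lipschitz. There is a constant $C$ such that, for all $N\ge1$ and all initial times and configurations,
\begin{align*}
|J^{0,N}_{\phi^0,\phi}(t,i^0,x)-J^0_{\phi^0,\phi}(t,i^0,x)|&\le C/\sqrt N,\\
|J^{N}_{\phi^0,\phi,\bar\phi}(t,i,i^0,x)-J_{\phi^0,\phi,\bar\phi}(t,i,i^0,x)|&\le C/\sqrt N .
\end{align*}
\end{theorem}

\begin{proof}
Combine \eqref{eq:two} with Lemma \ref{le:defect}.
\end{proof}

\begin{theorem}\label{th:nash}
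Let $(\hat\phi^0,\hat\phi)$ be a Lipschitz Nash equilibrium of the mean field game. There is a constant $C$ such that, for all $N\ge1$, all initial times and configurations, and all feedback functions $\phi^0$ and $\bar\phi$,
\[
J^{0,N}_{\hat\phi^0,\hat\phi}\le J^{0,N}_{\phi^0,\hat\phi}+\frac C{\sqrt N},\qquad
J^{N}_{\hat\phi^0,\hat\phi,\hat\phi}\le J^{N}_{\hat\phi^0,\hat\phi,\bar\phi}+\frac C{\sqrt N}.
\]
\end{theorem}

\begin{proof}
Consider either player, and let $V$ be its value function against $(\hat\phi^0,\hat\phi)$. By Theorem \ref{th:chaos}, its cost in the finite game is at most $V+C/\sqrt N$ when it does not deviate. We are in case (iii) of Proposition \ref{pr:main}, so \eqref{eq:lower} and Lemma \ref{le:defect} show that every deviation costs at least $V-C/\sqrt N$. Neither constant depends on the deviation.
\end{proof}

\begin{remark}
In both theorems, $C$ depends only on $T$, $M^0$, $M$, $L$, $\|q\|$, the norm on $\R^M$, the Lipschitz constants of the given feedback functions, and a bound for their limiting costs. Bounds on the rates and costs also enter the constants of \cite{CW}, through Proposition 6 of that paper. The proof of Theorem \ref{th:chaos} is unchanged if $q$ and $f$ depend on $\alpha^0$, since all the feedback functions are substituted into the data there.
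\end{remark}

\begin{remark}
Theorem 10 of \cite{CW} concerns deviations with a prescribed Lipschitz constant and large $N$. Its inequalities are printed in the direction suited to maximization; ours are written for players who minimize costs. Our proof uses nothing about a deviation except that it produces a system. It therefore also covers integrable controls which are unbounded, or which depend on the past of all the players.
\end{remark}

\section{Appendix: Lipschitz Continuity of the Value Functions}

Hypothesis \ref{hy:ball} is an assumption of the existence theorem, here as in \cite{CW}. In that paper it is checked for short horizons by means of gradient estimates for the finite games, with constants involving a bound on $q^0$. Lemma \ref{le:key} gives this as well.

\begin{proposition}
Under Hypotheses \ref{hy:standing} and \ref{hy:min}, the functions $V^0_\phi$ and $V_{\phi^0,\phi}$ are Lipschitz whenever $\phi^0$ and $\phi$ are. If these hypotheses hold on an interval $[0,T_0]$ and $q^0$ is bounded, then Hypothesis \ref{hy:ball} holds for all small enough $T$.
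\end{proposition}

\begin{proof}
The optimal dynamics started from $(t,y,x')$ have cost $V(t,y,x')$, and their defect at $x$ is given by $\delta_1=|x-x'|$ and $\delta_2=0$. By \eqref{eq:explicit}, the inequality $G^V\ge0$ and symmetry, $V$ is Lipschitz in $x$ with constant
\[
\gamma=\big(L+TK+2TK|S|B(0)\big)e^{KT}.
\]
Following a characteristic then gives $|V(s,y,x)-V(t,y,x)|\le(\|DV\|+\gamma\|b\|)\,|s-t|$.

Now let $q^0$ be bounded. Since $DV=-\min_aH(\cdot,V,a)$ and $\|V\|\le B(0)$, the numbers $B(0)$, $\|b\|$ and $\|DV\|$ have a common bound $\Gamma\ge1$ which does not depend on the player, on the feedback functions or on $T\le T_0$. Choose $L_{\phi^0}$ and $L_\phi$ so that $\ell^0=\ell=\Gamma(L+2)$. This fixes $K$. For small $T$ we have $\gamma\le L+1$, and both value functions are then $\Gamma(L+2)$-Lipschitz.
\end{proof}

\end{document}
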